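\documentclass[reqno,10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=red,urlcolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\co}{\mathcal O}
\newcommand{\dr}{\mathrm d}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bz}{\mathbf z}
\newcommand{\bm}{\mathbf m}
\newcommand{\bee}{\mathbf e}
\newcommand{\bmk}{\mathbf m^{(k)}}
\newcommand{\bek}{\mathbf e^{(k)}}
\newcommand{\beb}{\overline{\mathbf e}}
\newcommand{\bW}{\mathbf W}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\tC}{\widetilde C}

\title[Accuracy of ensemble Kalman filters]{A short proof of the accuracy of localized and inflated ensemble Kalman filters for the Navier--Stokes equations}
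\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ensemble Kalman filters estimate the state of a dynamical system from partial, noisy data, using a gain computed from the ensemble itself. Biswas and Branicki showed that, after covariance localization and additive inflation, the continuous-time Ensemble Kalman Filter (EnKF) and Ensemble Square Root Kalman Filter (EnSRKF) track solutions of the two-dimensional Navier--Stokes equations uniformly in time. Their proof rests on an exact cancellation identity for traces. We give one short proof for both filters, in which that identity is replaced by the fact that the variance of finitely many real numbers is at most their mean square. The hypotheses, decay rates and constants are those of Biswas and Branicki. The exceptions are an omitted initial term and a normalization of the noise, and we show by example that these two corrections are necessary. Global existence and uniqueness are included.
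\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Data assimilation combines a dynamical model with incomplete and noisy measurements in order to recover a trajectory whose initial state is unknown. For the two-dimensional Navier--Stokes equations this can be done by feeding finitely many observed quantities back into the model with a fixed gain. Examples are the nudging algorithm \cite{AOT,BOT} and the 3DVar filter \cite{BLSZ}. Both are analysed by an energy estimate, in which the feedback damps the observed scales and viscosity damps the others.

Ensemble filters build the gain from the empirical covariance of several copies of the model. In continuous time the feedback is then cubic in the state and the noise is quadratic, so the It\^o correction in the energy balance is a positive quartic term. Kelly, Law and Stuart \cite{KLS} obtained finite-time energy bounds for the continuous-time EnKF, and accuracy in discrete time, for complete observations. De Wiljes, Reich and Stannat \cite{WRS} treated fully observed finite-dimensional systems. Biswas and Branicki \cite{BB} proved accuracy of the continuous-time EnKF and EnSRKF for the Navier--Stokes equations with finitely many observations. Later work includes discrete-time accuracy theorems for partially observed chaotic systems \cite{SW,Tak} and time-uniform approximation of the Kalman filter in linear models \cite{CSW}. These results concern different algorithms, and we know of no other proof of the theorems of \cite{BB}.

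\subsection{Main Contributions}
We reprove the main results of \cite{BB}, Theorem 5.14 (EnKF) and Theorem 5.16 (EnSRKF). All numbering and comments refer to the arXiv version of February 2024.

The argument of \cite{BB} derives an energy balance for each filter (Propositions 5.10 and 5.11 there). It then proves an exact trace identity (Proposition 5.13, obtained from two further propositions in Appendix C), expands the traces of the inflated covariance, and regroups the terms around the identity, once for each filter. Here all of this is replaced by one application of It\^o's formula and one inequality between real numbers, \eqref{scalar} below. The same inequality serves both filters. It also applies to gains for which the identity fails (Remark \ref{rem:gain}).

The underlying mechanism, that the averaged feedback dominates the It\^o correction, is due to \cite{BB}; a cancellation of the same kind is used for complete observations in \cite{KLS}. The estimate of the Navier--Stokes terms is the usual one from \cite{AOT,BOT}, as in \cite{BB}. Our contribution is the reduction to \eqref{scalar}. We also write out the proof of existence and uniqueness, which is sketched in \cite{BB}. We use no result of \cite{BB}.

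\section{Lay outline of main results}

We show that, if the inflation $\mu$ is large enough and the $N$ observations are fine enough, the mean-square error of the ensemble decays exponentially to a level of order $\mu^2N/(\gamma\sigma^2)$. Here $\sigma$ is the amplitude of the observational noise and $\gamma$ is the decay rate.

The reason can be seen in a single eigendirection of the localized covariance. Let $s$ be the variance of the ensemble in that direction, and let $r$ be its mean-square error. The gain in that direction is $g=\mu+s/4$. The noise adds energy at a rate proportional to $g^2$, and the feedback removes it at a rate at least proportional to $gr$. Since $s\le r$, a large gain can occur only together with a large error, and then the feedback wins. What remains is the energy estimate for nudging.

\section{Mathematical Preliminaries}

Let $V\subset H\subset V^*$ be the spaces and $F$ the Navier--Stokes vector field of Section \ref{sec:nse}, and let $\bu$ be the true solution. For an ensemble $\bv=\{\bv^{(k)}\}_{k=1}^K$, $K\ge1$, write
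\[
\overline\bv=\frac1K\sum_{k=1}^K\bv^{(k)},\qquad
|\bv|_H^2=\frac1K\sum_{k=1}^K\|\bv^{(k)}\|_H^2,\qquad
|\bv|_V^2=\frac1K\sum_{k=1}^K\|\bv^{(k)}\|_V^2 .
\]
The filter ensemble is $\bm=\{\bmk\}$, and its errors are $\bek=\bmk-\bu$.

\subsection{Observation operators}
Let $\co$ be a bounded linear map from $H$ to a finite-dimensional Hilbert space $H_\co$. Put $\K=\ker\co$ and $N=\dim\K^\perp$, and let $P$ be the orthogonal projection onto $\K^\perp$. As in \cite{BB}, we assume that
\begin{equation}\label{obs}
\co^*\co=P,\qquad \|\bv-P\bv\|_H\le c_2\,\epsilon\,\|\bv\|_V\quad\text{for all }\bv\in V,
\end{equation}
where $\epsilon$ is the resolution of the observations.

\subsection{Covariance localization and inflation}
The empirical covariance, its localization, and the inflated covariance of \cite{BB} are
\begin{equation}\label{cov}
C=\frac1K\sum_{k=1}^K(\bek-\beb)\otimes(\bek-\beb),\qquad
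\tC=PCP,\qquad C_\mu=\mu P+\tfrac14\tC\quad(\mu>0).
\end{equation}
They do not depend on $\bu$, since $\bek-\beb=\bmk-\overline\bm$. Note that $C_\mu\co^*\co=C_\mu$.

\subsection{Filter equations in continuous time}
Both filters have the form
\begin{equation}\label{filter}
\dr\bmk=\Big\{F(\bmk)-\frac1{2\sigma^2}\,C_\mu\big(\alpha\bek+(2-\alpha)\beb\big)\Big\}\dr t
+\frac1\sigma\,C_\mu\co^*\dr\bZ^{(k)}_t,\qquad k=1,\dots,K.
\end{equation}
Here $\sigma>0$, and $(\bZ^{(1)},\dots,\bZ^{(K)})$ is a Wiener process in $H_\co^K$ on a filtered probability space satisfying the usual conditions. Each $\bZ^{(k)}$ has covariance $qI$, and the correlations between different $k$ are arbitrary.

The EnSRKF has $\alpha=1$ and $q=1$. The EnKF has $\alpha=2$, and $\bZ^{(k)}$ is the sum of the observational noise and an independent perturbation. The It\^o correction in \cite[Proposition 5.10]{BB} corresponds to normalizing this sum so that $q=1$. If both summands are standard Wiener processes, then $q=2$. We treat both cases.

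A \emph{solution} is an adapted process with paths in $C([0,T];H^K)\cap L^2(0,T;V^K)$ that satisfies the integrated form of \eqref{filter} in $V^*$. Solutions up to a stopping time are defined in the same way.

We use It\^o's formula for the squared norm \cite{KR}. Let $x$ be adapted, with paths in $C([0,T];H)\cap L^2(0,T;V)$, and let $\dr x=y\,\dr t+\Sigma\,\dr\bW$ with $\bW$ a standard Wiener process. If $\|y\|_{V^*}$ and $\|\Sigma\|_{\rm HS}$ are almost surely square integrable in time, then
\begin{equation}\label{ito}
\dr\|x\|_H^2=\big(2\langle y,x\rangle+\|\Sigma\|_{\rm HS}^2\big)\dr t+2(x,\Sigma\,\dr\bW).
\end{equation}

\section{Dynamics}\label{sec:nse}

Let $H$ be the space of divergence-free, mean-zero $L^2$ vector fields on a two-dimensional periodic box. Let $V=H\cap H^1$, with $\|\bv\|_V=\|\nabla\bv\|_{L^2}$. (With the usual spaces, no-slip conditions on a smooth bounded domain require no change.) The Navier--Stokes equations read
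\begin{equation}\label{nse}
\frac{\dr\bu}{\dr t}=F(\bu):=-\nu A\bu-B(\bu,\bu)+\mathbf f ,
\end{equation}
where $\langle A\bv,\bv\rangle=\|\bv\|_V^2$ and $\langle B(\bv,\bw),\bz\rangle=\int(\bv\cdot\nabla\bw)\cdot\bz$. We need the following classical facts \cite{CF}. For $\bu_0\in V$ and $\mathbf f\in H$ there is a unique global strong solution, and
\[
M_\bu:=\sup_{t\ge0}\|\bu(t)\|_V<\infty .
\]
Moreover, for $\bv,\bw,\bz\in V$,
\begin{equation}\label{B}
\begin{gathered}
\langle B(\bv,\bw),\bz\rangle=-\langle B(\bv,\bz),\bw\rangle,\\
|\langle B(\bv,\bw),\bz\rangle|\le\|\bv\|_{L^4}\|\bw\|_V\|\bz\|_{L^4},\qquad
\|\bv\|_{L^4}^2\le c_L\|\bv\|_H\|\bv\|_V .
\end{gathered}
\end{equation}
In particular $\|B(\bv,\bv)\|_{V^*}\le c_L\|\bv\|_H\|\bv\|_V$, so \eqref{ito} applies to solutions of \eqref{filter}. By \eqref{B} and Young's inequality,
\begin{equation}\label{onesided}
2\langle F(\bv+\bw)-F(\bv),\bw\rangle=-2\nu\|\bw\|_V^2-2\langle B(\bw,\bv),\bw\rangle
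\le-\nu\|\bw\|_V^2+\frac{c_L^2}{\nu}\|\bv\|_V^2\|\bw\|_H^2 .
\end{equation}

\section{Accuracy of EnKF and EnSRKF}

\begin{theorem}[Accuracy of EnKF and EnSRKF]\label{main}
Let $\bu$ be the strong solution of \eqref{nse} with $\bu_0\in V$ and $\mathbf f\in H$, and let $\co$ satisfy \eqref{obs}. Let $\alpha,q\in[1,2]$, put $p=2q-1$, and assume that
\begin{equation}\label{cond}
\kappa:=\nu-\big(\alpha-\tfrac12\big)\frac{\mu\,c_2^2\epsilon^2}{\sigma^2}\ge0,\qquad
\gamma:=\big(\alpha-\tfrac12\big)\frac{\mu}{\sigma^2}-\frac{c_L^2}{\nu}M_\bu^2\ge0 .
\end{equation}
Then, for every initial ensemble $\bm_0\in H^K$ and every $T>0$, equation \eqref{filter} has a unique solution on $[0,T]$. It satisfies
\begin{equation}\label{bd1}
\E|\bee(T)|_H^2\le e^{-\gamma T}|\bee_0|_H^2+\frac{p\mu^2N}{\sigma^2}\int_0^Te^{-\gamma t}\dr t
\le e^{-\gamma T}|\bee_0|_H^2+\frac{p\mu^2N}{\gamma\sigma^2}
\end{equation}
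(the last term being $+\infty$ if $\gamma=0$), and
\begin{equation}\label{bd2}
\kappa\,\E\int_0^T|\bee|_V^2\,\dr t+\frac{4\alpha-p}{16\sigma^2}\,\E\int_0^T\Tr\tC^2\,\dr t
\le|\bee_0|_H^2+\frac{p\mu^2N}{\sigma^2}\,T .
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
The constants in the three cases of interest are as follows.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cc|ccc}
&\alpha&q&\alpha-\frac12&p&(4\alpha-p)/16\\ \hline
\text{EnKF, \cite[Theorem 5.14]{BB}}&2&1&3/2&1&7/16\\
\text{EnSRKF, \cite[Theorem 5.16]{BB}}&1&1&1/2&1&3/16\\
\text{EnKF with two standard noises}&2&2&3/2&3&5/16
\end{array}
\]
The first two rows give exactly the hypotheses and constants of \cite{BB}. Three points in the statements printed there need correction.
\begin{itemize}[leftmargin=.8cm]
\item[(i)] The constant $M_\bu$ is printed with the $H$ norm. The proofs in \cite{BB} use the $V$ norm, as does the definition of $M_\bu$ in Section 5.1 there, and we follow them.
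\item[(ii)] The term $|\bee_0|_H^2$ in \eqref{bd2} is omitted. Without it the bound is false (Appendix \ref{app:ex}).
\item[(iii)] If both noises in the EnKF are standard, the hypotheses and the rate $\gamma$ of \cite{BB} remain valid, by the third row. However, \eqref{bd1} is then false in general with $p$ replaced by $1$ (Appendix \ref{app:ex}).
\end{itemize}
\end{remark}

\subsection{Proof of Theorem \ref{main}}
Consider any solution, possibly defined only up to a stopping time. Apply \eqref{ito} to $\bek$, use \eqref{onesided} with $\bv=\bu$, and average over $k$. Since $\Tr(C_\mu\co^*\co C_\mu)=\Tr C_\mu^2$, we obtain
\begin{equation}\label{energy}
\dr|\bee|_H^2\le\Big(-\nu|\bee|_V^2+\frac{c_L^2}{\nu}M_\bu^2|\bee|_H^2+\frac{Q}{\sigma^2}\Big)\dr t+\dr\mathcal M_t,
\qquad
Q:=q\Tr C_\mu^2-\frac\alpha K\sum_{k=1}^K(C_\mu\bek,\bek).
\end{equation}
Here $\mathcal M$ is a continuous local martingale, and we have dropped the term $-(2-\alpha)\sigma^{-2}(C_\mu\beb,\beb)\le0$.

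To bound $Q$, fix $(t,\omega)$ and choose an orthonormal basis $\psi_1,\dots,\psi_N$ of $\K^\perp$ consisting of eigenvectors of $\tC$. The basis is used only at this point $(t,\omega)$, so its regularity plays no role. By \eqref{cov}, the eigenvalue $s_n=(\tC\psi_n,\psi_n)$ is the variance of the $K$ numbers $(\bek,\psi_n)$. Let $r_n$ be their mean square. Then
\[
0\le s_n\le r_n,\qquad Q=\sum_{n=1}^N\big(q\,g_n^2-\alpha\,g_nr_n\big),\qquad g_n:=\mu+\tfrac14s_n .
\]
For $0\le s\le r$ and $g=\mu+s/4$ we have
\[
g^2=\mu^2+\tfrac12\mu s+\tfrac1{16}s^2,\qquad
\alpha gr\ge\big(\alpha-\tfrac12\big)\mu r+\tfrac12\mu s+\tfrac\alpha4s^2 .
\]
Subtracting, and adding $(q-1)g^2\le2(q-1)\big(\mu^2+\tfrac1{16}s^2\big)$, gives
\begin{equation}\label{scalar}
qg^2-\alpha gr\le p\mu^2-\big(\alpha-\tfrac12\big)\mu r-\frac{4\alpha-p}{16}\,s^2 .
\end{equation}

Now sum \eqref{scalar} over $n$. We have $\sum_ns_n^2=\Tr\tC^2$, and \eqref{obs} gives $\sum_nr_n=|P\bee|_H^2\ge|\bee|_H^2-c_2^2\epsilon^2|\bee|_V^2$. Hence \eqref{energy} becomes
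\[
\dr|\bee|_H^2+\big(\gamma|\bee|_H^2+\mathcal D\big)\dr t\le b\,\dr t+\dr\mathcal M_t,
\qquad
\mathcal D:=\kappa|\bee|_V^2+\frac{4\alpha-p}{16\sigma^2}\Tr\tC^2\ge0,\qquad b:=\frac{p\mu^2N}{\sigma^2}.
\]
Let $\lambda\in\{0,\gamma\}$, and let $\tau\le T$ be a stopping time up to which the solution is defined. Multiplying by $e^{\lambda t}$ and integrating, we find
\[
e^{\lambda\tau}|\bee(\tau)|_H^2+\int_0^\tau e^{\lambda t}\mathcal D\,\dr t
\le|\bee_0|_H^2+b\int_0^Te^{\lambda t}\dr t+\int_0^\tau e^{\lambda t}\dr\mathcal M_t .
\]
The same holds at all earlier times, and the left side is nonnegative. So the stochastic integral is a local martingale bounded below by a constant, and its mean is at most zero by Fatou's lemma. Therefore
\begin{equation}\label{final}
\E\Big[e^{\lambda\tau}|\bee(\tau)|_H^2+\int_0^\tau e^{\lambda t}\mathcal D\,\dr t\Big]\le|\bee_0|_H^2+b\int_0^Te^{\lambda t}\dr t .
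\end{equation}
With $\tau=T$, the choice $\lambda=\gamma$ gives \eqref{bd1} and the choice $\lambda=0$ gives \eqref{bd2}. Estimate \eqref{final} also excludes blow-up, and existence and uniqueness follow by the standard truncation given in Appendix \ref{app:exist}. \qed

\begin{remark}\label{rem:gain}\mbox{}
\begin{itemize}[leftmargin=.8cm]
\item[(i)] In the notation above, the identity of \cite[Proposition 5.13]{BB} reads $\sum_ns_n(r_n-s_n)=(\tC\beb,\beb)$. We used only $s_n\le r_n$. Consequently, \eqref{bd1} and \eqref{bd2} remain true for any solution of \eqref{filter} when $\tC$ is replaced throughout by a predictable symmetric operator $S$ with $0\le S\le\tC$. Indeed, in an eigenbasis of $S$ one still has $(S\psi_n,\psi_n)\le(\tC\psi_n,\psi_n)\le r_n$. An example is $S=\tC(I+\tC)^{-1}$, for which the identity fails.
\item[(ii)] If $\mu/\sigma^2$ is held fixed and $\gamma>0$, then $\limsup_{t\to\infty}\E|\bee(t)|_H^2\le b/\gamma=O(\sigma^2)$. By the triangle inequality, two solutions with different initial ensembles satisfy $\limsup_{t\to\infty}\E|\bm(t)-\bm'(t)|_H^2\le4b/\gamma$.
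\end{itemize}
\end{remark}

\appendix

\section{Existence and uniqueness in Theorem \ref{main}}\label{app:exist}

The argument is Khasminskii's non-explosion test \cite{Kh}, combined with the exponential weight of Schmalfuss \cite{Sch}. A cutoff of the gain is also used for ensemble Kalman--Bucy filters in \cite{Er}. We need the classical existence theorem for Lipschitz coefficients, in the following special case of \cite[Theorem 2.4]{CM}.

\begin{theorem}[Chueshov and Millet]\label{CM}
Let $\mathbb A$ be a positive self-adjoint operator on a separable Hilbert space $\mathbb H$, and let $\mathbb V=D(\mathbb A^{1/2})$. Let $\mathbb B:\mathbb V\times\mathbb V\to\mathbb V^*$ be continuous and bilinear. Suppose that it satisfies \eqref{B} up to constant factors, with $L^4$ replaced by some Banach space between $\mathbb V$ and $\mathbb H$. Let $\bW$ be a Wiener process in $\mathbb R^J$. Let $G:[0,T]\times\mathbb H\to\mathbb H$ and $\Sigma:[0,T]\times\mathbb H\to\mathcal L(\mathbb R^J,\mathbb H)$ be continuous, and Lipschitz in the second variable uniformly in the first. Then, for every initial value in $\mathbb H$, the equation
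\[
\dr x+\big(\mathbb Ax+\mathbb B(x,x)\big)\dr t=G(t,x)\,\dr t+\Sigma(t,x)\,\dr\bW
\]
has an adapted solution with paths in $C([0,T];\mathbb H)\cap L^2(0,T;\mathbb V)$.
\end{theorem}

The hypotheses on $\mathbb A$ and $\mathbb B$ hold on $\mathbb H=H^K$, with $\nu A$ and $B$ acting componentwise and the intermediate space $(H\cap L^4)^K$. The feedback and noise coefficients in \eqref{filter} are continuous polynomials in $\bee\in H^K$, so they are Lipschitz on each ball $\{|\bee|_H\le R\}$.

\medskip
\noindent{\it Uniqueness.} Let $\bm$ and $\bm'$ be solutions with the same initial value, up to a stopping time before which both errors stay in the ball of radius $R$. Put $\bw=\bm'-\bm$. By \eqref{ito} and \eqref{onesided}, up to that time,
\[
\dr|\bw|_H^2\le h\,|\bw|_H^2\,\dr t+\dr\mathcal M'_t,\qquad h:=L_R+\frac{c_L^2}{\nu}\max_k\|\bmk\|_V^2,
\]
for a constant $L_R$ and a continuous local martingale $\mathcal M'$. The function $h$ is almost surely integrable in time. Hence $\exp(-\int_0^th)\,|\bw(t)|_H^2$ is bounded above by a local martingale starting from zero. That local martingale is nonnegative, so it vanishes, and $\bw=0$. Letting $R\to\infty$ proves uniqueness on $[0,T]$.

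\medskip
\noindent{\it Existence.} For each integer $R>|\bee_0|_H$, replace $\bee$ in the feedback and noise coefficients by its nearest point in the ball of radius $R$. The coefficients become globally Lipschitz, and they are continuous in $t$ because $\bu$ is. Theorem \ref{CM} gives a solution $\bm_R$ of the modified system, with error $\bee_R$. It solves \eqref{filter} up to $T\wedge\tau_R$, where
\[
\tau_R=\inf\{t\in[0,T]:|\bee_R(t)|_H\ge R\},\qquad\inf\emptyset=\infty .
\]
By the uniqueness just proved, $\tau_R$ is nondecreasing in $R$, and $\bm_{R'}=\bm_R$ up to $T\wedge\tau_R$ whenever $R'>R$. Estimate \eqref{final}, with $\lambda=0$ and $\tau=T\wedge\tau_R$, gives
\[
R^2\,\mathbb P(\tau_R\le T)\le|\bee_0|_H^2+bT .
\]
Thus, almost surely, $\tau_R=\infty$ for all large $R$, and $\bm=\lim_R\bm_R$ solves \eqref{filter} on $[0,T]$. \qed

\section{Examples for Remark \ref{rem:compare}}\label{app:ex}

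These examples are not used in the proof.

\medskip
\noindent{\it The initial term.} Suppose that \eqref{bd2} held without $|\bee_0|_H^2$. Divide by $T$ and let $T\to0$. Continuity of paths and Fatou's lemma give $(4\alpha-p)\Tr\tC(0)^2\le16\,p\mu^2N$. For $K\ge2$ and $N\ge1$, this fails as soon as the initial ensemble is spread widely enough in $\K^\perp$.

\medskip
\noindent{\it The normalization of the noise.} On the periodic box $[0,2\pi]\times[0,\pi]$ the two smallest distinct eigenvalues of $A$ are $1$ and $4$. Let $\K^\perp$ be the first eigenspace, which is spanned by the shear flows $(0,\cos x_1)$ and $(0,\sin x_1)$. Then $N=2$, condition \eqref{obs} holds with $c_2\epsilon=1/2$, and $B(\bv,\bv)=0$ for $\bv\in\K^\perp$. Take
\[
\bu=\mathbf f=0,\qquad K=1,\qquad\bm_0=0,\qquad\alpha=q=2,\qquad\mu=\sigma=1,\qquad\nu=2/5 .
\]
Then $\kappa=1/40$, $\gamma=3/2$ and $\tC=0$. The error is the Ornstein--Uhlenbeck process in $\K^\perp$ given by $\dr\bee=-\frac75\,\bee\,\dr t+\co^*\dr\bZ^{(1)}$. Hence
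\[
\lim_{t\to\infty}\E|\bee(t)|_H^2=\frac{qN}{2\cdot\frac75}=\frac{10}{7}>\frac43=\frac{\mu^2N}{\gamma\sigma^2}.
\]

\end{document}
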